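# STRATA OF WEYL GROUPS AND LEVI SUBGROUPS

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be the Weyl group of an irreducible root system and $cl(W)$ its set of conjugacy classes. For $C\in cl(W)$, write $\mu_C$ for the dimension of the space fixed by an element of $C$ in the reflection representation. The class $C$ is *elliptic* when $\mu_C=0$.

For $p$ a prime or $0$, let $G^{(p)}$ be an almost simple group with the given root system over $\mathbf k_p=\bar{\mathbf F}_p$ or $\mathbf k_0=\mathbf C$. Let $\mathcal U_p$ be its set of unipotent classes. By matching classes with the same Springer representation, we view $\mathcal U_0$ as a subset of every $\mathcal U_p$. The union of the $\mathcal U_p$, glued along $\mathcal U_0$, is denoted by $\mathcal U_*$.

By a Levi subgroup we mean the centralizer $M$ of a torus; its connected centre is denoted by $S_M$. A unipotent element $u\in M$, or its class, is *distinguished* in $M$ if $S_M$ is a maximal torus of the centralizer $Z_M(u)$.

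**0.2.** For every connected reductive group, Lusztig [L11, §4] defines an injective map from the elliptic classes of its Weyl group to its unipotent classes. The classes in the image are called *basic*. We use the following properties from *loc. cit.*

(a) The map depends only on the adjoint group and is compatible with isomorphisms and products. For $G^{(p)}$ it takes values in $\mathcal U_0$ and is independent of $p$.

(b) Every distinguished class is basic. The Coxeter class goes to the regular class, which in type $A$ is the only basic class.

Any $C\in cl(W)$ contains an elliptic class of the Weyl group of some Levi subgroup $M$ of $G^{(p)}$. By definition, $\Phi_p(C)\in\mathcal U_p$ is the class containing the corresponding basic class of $M$.

These maps are combined in [L15, 4.1] into $\Phi:cl(W)\to\mathcal U_*$. If $\Phi_p(C)\notin\mathcal U_0$ for some prime $p$, this prime is unique and $\Phi(C)=\Phi_p(C)$. Otherwise all the $\Phi_p(C)$ coincide and $\Phi(C)$ is their common value. The fibres of $\Phi$ are the *strata*.

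**0.3.** In [L26] Lusztig attaches to an elliptic class $C$ a semisimple group $H_C$, the modified centralizer. His main theorem describes the stratum of $C$ through the ranks of the simple factors of $H_C$; see Theorem 1.4.

His proof compares two independent computations. In classical types these are the formula for $\Phi$ in [L12] and the structure theorem for centralizers in [W63], [LS12]. In exceptional types he compares the centralizers for the 59 elliptic classes with the tables of $\Phi$ in [L15], which cover all 228 conjugacy classes.

**0.4.** We give a proof that uses no previously computed value of $\Phi$ on a non-elliptic class. A member of the stratum of $C$ determines a torus in $H_C$. The trivial torus and the maximal tori account for its two extreme members. Hence, when $H_C$ has rank at most one, the stratum is known without calculation (§1).

This settles 48 of the 59 exceptional cases. The other eleven require a short inspection of Levi subgroups (§3), so the proof is not case-free. In classical types, one orthogonal decomposition gives both the stratum and the centralizer (§2).

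Like [L26], we use the classification of unipotent classes, the list of basic classes, and the published centralizers in exceptional groups. The facts needed are stated in 1.1, 2.1 and 3.1.

**0.5.** Studying a unipotent element through a maximal torus of its centralizer is the method of Bala and Carter [BC76]. Lusztig applies it to the surjectivity of $\Phi_p$ in [L11, 1.1], treats the fibres over distinguished classes in [L12, 2.7], and extends the notion of distinguished class to strata in [L22]. Proposition 1.6 is a form of these arguments; our point is its application to Theorem 1.4. The bilinear forms of §2 go back to [W63], [H79], [S82], and the tensor product subgroups used there appear in [LS12].

## 1. The polynomial $P_C$

**1.1.** From now on $C$ is elliptic. Take $u\in\Phi_p(C)$ and let $Z$ be its centralizer in $G^{(p)}$. Put $\tilde H_{C,p}=Z/R_u(Z^0)$ and $H_{C,p}=Z^0/R_u(Z^0)$, where $R_u$ denotes the unipotent radical.

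The groups $\tilde H_C,H_C$ of [L26, 1.1] are obtained by taking $p=3$ if $H_{C,3}$ and $H_{C,0}$ have different types, and $p=2$ otherwise.

The following facts belong to the classification of unipotent classes ([S85], [LS12, Ch. 22]; see also [L15, 1.5]), combined with [L11, 4.3].

(a) For odd $p$ we have $\mathcal U_p=\mathcal U_0$, unless $p=3$ and the type is $G_2$ or $E_8$. In those cases $\mathcal U_3-\mathcal U_0$ has one element. It contains the regular unipotent elements of a Levi subgroup $L^\flat$ of type $\tilde A_1$ or $A_7$ respectively.

(b) In these two types there is an elliptic class $C^\sharp$ such that, for $p=0,2$, the class $\Phi_p(C^\sharp)$ contains the regular unipotent elements of a Levi subgroup of the type of $L^\flat$. The choice $p=3$ above occurs exactly for $C=C^\sharp$, and $H_{C^\sharp}=\{1\}$.

Thus $H_C$ can always be regarded as a group over $\mathbf k_2$. The next statement provides the notation for the main theorem. We write $C_1=A_1$ and $C_2=B_2$.

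**Theorem 1.2** (Lusztig). *(a) The group $H_C$ is semisimple, and its simple factors, indexed by a set $J_C$, have types $C_{n_j}$ with $n_j\ge1$.*

*(b) The group $\tilde H_C$ normalizes each factor, except for one class $C_{ex}$ in type $E_8$. For that class there are two factors, both of type $C_1$, and they are interchanged.*

As the characteristic is 2, the simply connected covering $\prod_j Sp_{2n_j}(\mathbf k_2)\to H_C$ is bijective. In [L26, 1.2] the factors are also described as simply connected. The isogeny type plays no part in Theorem 1.4, and we do not examine it.

**1.3.** Put $[0,n]=\{0,\dots,n\}$ and $E(C)=\prod_{j\in J_C}[0,n_j]$. When $C=C_{ex}$, let $\iota$ exchange the two coordinates of $E(C)$.

**Theorem 1.4** (Lusztig). *There is a surjection $\zeta:E(C)\to\Phi^{-1}(\Phi(C))$ with $\mu_{\zeta(i_*)}=\sum_j i_j$ for all $i_*=(i_j)\in E(C)$. If $C\ne C_{ex}$, it is bijective. If $C=C_{ex}$, its fibres are the three orbits of $\iota$.*

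**1.5.** Set
$$P_C=\sum_{C'\in\Phi^{-1}(\Phi(C))}t^{\mu_{C'}}.$$
Two finite graded sets admit a degree-preserving bijection exactly when their generating polynomials agree. So Theorem 1.4 is equivalent to

(a) $\quad P_C=\prod_{j\in J_C}(1+t+\dots+t^{n_j})$ for $C\ne C_{ex}$, and $P_{C_{ex}}=1+t+t^2$.

Let $G=G^{(p)}$. A *basic pair* $(M,\delta)$ consists of a Levi subgroup $M$ of $G$ and a basic class $\delta$ of $M$. We consider such pairs up to $G$-conjugacy.

**Proposition 1.6.** *Let $\gamma\in\mathcal U_p$ and $u\in\gamma$, and let $n$ be the rank of $Z_G(u)$.*

*(a) The set $\Phi_p^{-1}(\gamma)$ is in bijection with the basic pairs $(M,\delta)$ such that $\delta\subset\gamma$. Under this bijection $\mu$ becomes $\dim S_M$.*

*(b) For these pairs $\dim S_M\le n$, with equality if and only if $\delta$ is distinguished. Exactly one pair gives equality.*

*Proof.* Write $W=N_G(T)/T$ for a maximal torus $T$. For $w\in W$, the group $M=Z_G((T^w)^0)$ is the unique Levi subgroup containing $T$ in whose Weyl group $w$ is elliptic, and $\dim S_M=\mu_w$. By 0.2, $cl(W)$ is therefore in bijection with the $N_G(T)$-orbits of basic pairs with $M\supset T$. Since the maximal tori of $M$ are conjugate, these orbits correspond to the $G$-orbits of all basic pairs. Now (a) follows from the definition of $\Phi_p$.

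For (b) we may assume $u\in\delta$. Then $S_M$ is a torus of $Z_G(u)$, so $\dim S_M\le n$. Any torus containing $S_M$ lies in $Z_G(S_M)=M$. Hence $S_M$ is maximal in $Z_G(u)$ exactly when $u$ is distinguished in $M$.

Conversely, let $S$ be a maximal torus of $Z_G(u)$ and put $L=Z_G(S)$. Then $S_L=S$, so $u$ is distinguished in $L$, hence basic by 0.2(b). The resulting pair is unique because the maximal tori of $Z_G(u)$ are conjugate. $\square$

The pair giving equality in (b) is the *label* of $\gamma$. By uniqueness, the label of a unipotent class of a Levi subgroup is also the label of the $G$-class containing it.

**1.7.** We reduce to characteristic 2 by showing:

(a) *The stratum of $C^\sharp$ is $\{C^\sharp\}$. For $C\ne C^\sharp$, the stratum of $C$ is $\Phi_2^{-1}(\Phi_2(C))$.*

Outside types $G_2,E_8$ we have $\Phi=\Phi_2$ by 1.1(a). In these two types, let $C^\flat\in cl(W)$ contain the Coxeter elements of $L^\flat$, and note that $\dim S_{L^\flat}=1$.

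The class in $\mathcal U_3-\mathcal U_0$ has $n=1$, and it is not basic by 0.2(a). By 1.6 its inverse image under $\Phi_3$ is $\{C^\flat\}$. Thus $\Phi$ agrees with $\Phi_2$ away from $C^\flat$, while $\Phi(C^\flat)\notin\mathcal U_0$. By 1.1(b) and 1.6, the fibre of $\Phi_2$ through $C^\flat$ is $\{C^\sharp,C^\flat\}$. This proves (a).

Since $H_{C^\sharp}=\{1\}$, both theorems hold for $C^\sharp$.

**1.8.** From now on $p=2$ and $C\ne C^\sharp$. Let $n$ be the rank of $H_C$. If $n=0$, then $H_C=\{1\}$ and $P_C=1$ by 1.6, so both theorems hold. This includes type $A$.

If $n>0$, then 1.6 gives

(a) $$P_C=1+t^n+\sum_{(M,\delta)}t^{\dim S_M}.$$

The sum runs over the basic pairs with $M\neq G$, $\delta\subset\Phi_2(C)$ and $\delta$ not distinguished. Its exponents lie strictly between $0$ and $n$. In particular:

(b) *If $H_C$ has rank one, then $P_C=1+t$.*

## 2. Classical types

**2.1.** Let $V$ be a space of dimension $2r$ over $\mathbf k=\mathbf k_2$ with a nondegenerate alternating form $(\,,)$. Central isogenies do not affect the theorems. In type $C_r$ we take $G=Sp(V)$. In type $D_r$ we take $G=SO(V)$, the identity component of the group of a quadratic form with polar form $(\,,)$. Type $B_r$ is deduced in 2.4.

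For a unipotent $u\in G$, put $N=u-1$ and
$$V_m=\ker N^m/(\ker N^{m-1}+N\ker N^{m+1}),\qquad b_m(x,y)=(N^{m-1}x,y).$$
The dimension of $V_m$ is the number of Jordan blocks of size $m$. Since the adjoint of $N$ is $u^{-1}N$, the form $b_m$ is symmetric on $\ker N^m$. Since $(\ker N^m)^\perp=N^mV$, it induces a nondegenerate form on $V_m$.

We quote two facts.

(a) ([H79], [S82, I.2].) The class of $u$ in $Sp(V)$ or $O(V)$ is determined by its Jordan blocks and the set of $m$ for which $b_m$ is not alternating. If that set is nonempty, the $O(V)$-class is a single $SO(V)$-class.

(b) ([L11, §4].) View $W$ as a group of signed permutations. An elliptic class has only negative cycles, say of lengths $a_1,\dots,a_s$, with $s$ even in type $D$. Its basic class has Jordan blocks $2a_1,\dots,2a_s$, and none of the $b_{2a_i}$ is alternating.

Let $C$ have $\nu_a$ negative cycles of length $a$. For $\nu_a>0$ put $n_a=\lfloor(\nu_a-1)/2\rfloor$. Products over $a$ will run over these values of $a$.

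**2.2.** Let $C'\in cl(W)$ have $\nu'_a$ negative cycles of length $a$ and $k_m$ positive cycles of length $m$. Then $\mu_{C'}=\sum_m k_m$. By the definition in 0.2, an element $u\in\Phi_2(C')$ preserves a decomposition

(a) $$V=V'\perp(U\oplus U^*).$$

Here $u$ is basic on $V'$, with $\nu'_a$ blocks of size $2a$. The spaces $U,U^*$ are totally isotropic (totally singular in type $D$), and each has $k_m$ blocks of size $m$.

The symmetric form $b_m$ vanishes on the parts of $V_m$ coming from $U$ and from $U^*$, so it is alternating on their sum. Thus $b_m$ fails to be alternating exactly when $V'$ has a block of size $m$. By 2.1(a),(b), we have $u\in\Phi_2(C)$ if and only if
$$k_m=0\ \text{ for odd }m,\qquad \nu'_a+2k_{2a}=\nu_a\ \text{ for all }a,\qquad \nu'_a>0\ \text{ whenever }\nu_a>0.$$

The solutions are given by arbitrary choices $k_{2a}\in[0,n_a]$. Each resulting cycle type has a nonzero number of negative cycles, even in type $D$, and so defines exactly one class of $W$. Hence

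(b) $$P_C=\prod_a(1+t+\dots+t^{n_a}).$$

This recovers the parametrization in [L26, 1.6].

**2.3.** The solution $k_{2a}=n_a$ also gives the centralizer. Let $X_a,Y_a$ be symplectic spaces of dimensions $2a,2n_a$, and let $u_a\in Sp(X_a)$ be regular unipotent. The product form on $X_a\otimes Y_a$ is the polar form of a unique quadratic form vanishing on pure tensors.

By splitting each $Y_a$ into two Lagrangian subspaces, we can write 2.2(a) as the orthogonal sum
$$V=V'\perp\bigoplus_a(X_a\otimes Y_a),$$
with $u$ acting on $X_a\otimes Y_a$ as $u_a\otimes1$. Thus $Z=Z_G(u)$ contains $K=\prod_a Sp(Y_a)$.

On $V_{2a}$, the function $x\mapsto\sqrt{b_{2a}(x,x)}$ is a nonzero $Z$-invariant linear form. It equals $b_{2a}(\cdot,v_a)$ for a $Z$-fixed vector $v_a$. The space
$$\bar V_a=v_a^\perp/(v_a^\perp\cap\mathbf kv_a)$$
is symplectic of dimension $\nu_a-1$ or $\nu_a-2$, hence of dimension $2n_a$. We obtain a homomorphism $\pi:Z\to\prod_aSp(\bar V_a)$.

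An element of $\ker\pi$ acts unipotently on every $V_{2a}$. It is therefore unipotent, because $V$ has a $Z$-stable filtration whose quotients are copies of the $V_{2a}$.

Moreover $V_{2a}=V'_{2a}\perp Y_a$, and $b_{2a}$ is nondegenerate and alternating on $Y_a$. So $Y_a$ lies in $v_a^\perp$ and maps isomorphically onto $\bar V_a$. Hence $\pi|_K$ is an isomorphism, and
$$Z=\ker\pi\rtimes K,\qquad H_C\cong\prod_aSp_{2n_a}(\mathbf k).$$
The group $Z$ acts on $H_C$ through $\pi$ by inner automorphisms, so it normalizes each factor. This proves Theorem 1.2, with $J_C=\{a:n_a>0\}$. Now 2.2(b) is 1.5(a).

**2.4.** In type $B_r$, the bijective homomorphism $SO(V\oplus\mathbf k)\to Sp(V)$ matches Levi subgroups. It also matches the basic classes attached to each elliptic class [L11, §4]. So 2.2 applies unchanged.

The group $K$ preserves a quadratic form on $V$ with polar form $(\,,)$: take the one above on each $X_a\otimes Y_a$, and any one on $V'$. Therefore $K$ lifts to $SO(V\oplus\mathbf k)$, and 2.3 applies as well.

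**2.5.** By 2.3, a basic class fails to be distinguished exactly when some $\nu_a\ge3$. Its label is given by the solution $k_{2a}=n_a$, in which each pair of cycles of length $a$ removed from $C$ contributes a factor $A_{2a-1}$.

We write labels in Bala–Carter notation; thus the type of a Levi subgroup, without a suffix, stands for its regular class. For classical factors of Levi subgroups of exceptional groups, the non-distinguished basic classes are as follows. In each case the remaining cycles form a Coxeter element, and we use $D_2=2A_1$, $D_3=A_3$.

| Type | Negative cycles and label |
|---|---|
| $B_3$, $C_3$ | $(1^3)$: $A_1+\tilde A_1$ |
| $D_4$ | $(1^4)$: $3A_1$ |
| $D_5$ | $(2,1^3)$: $A_3+A_1$ |
| $D_6$ | $(3,1^3)$: $D_4+A_1$; $\ (1^6)$: $4A_1$ |
| $D_7$ | $(4,1^3)$: $D_5+A_1$; $\ (2^3,1)$: $2A_3$; $\ (2,1^5)$: $A_3+2A_1$ |

## 3. Exceptional types

**3.1.** The basic classes are listed in [L11, 4.3], and their centralizers in [LS12, Tables 22.1.1–22.1.5]. Those which are not distinguished in characteristic 2 have the following labels.

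| $G$ | Type of $H_{C,2}$ | Labels |
|---|---|---|
| $G_2$ | $C_1$ | $\tilde A_1$ |
| $F_4$ | $C_1$ | $B_3$, $C_3$ |
| $E_6$ | $C_1$ | $A_5$, $2A_2+A_1$ |
| $E_7$ | $C_1$ | $D_6$, $D_6(a_2)$, $A_5+A_1$, $A_3+A_2+A_1$ |
| $E_8$ | $C_1$ | $E_7$, $E_7(a_2)$, $E_7(a_5)$, $D_7$, $A_7$, $E_6+A_1$, $E_6(a_3)+A_1$, $D_5(a_1)+A_2$, $A_4+A_3$ |

There are eleven more, of higher rank. The first three columns below are quoted from the same sources; the last two are derived in 3.3.

| $G$ | Type of $H_{C,2}$ | Label | $M$ in 1.8(a) | $P_C$ |
|---|---|---|---|---|
| $F_4$ | $C_1\times C_1$ | $A_1+\tilde A_1$ | $B_3$, $C_3$ | $(1+t)^2$ |
| $E_7$ | $C_2$ | $D_4+A_1$ | $D_6$ | $1+t+t^2$ |
| $E_7$ | $C_3$ | $4A_1$ | $D_6$, $D_4+A_1$ | $1+\dots+t^3$ |
| $E_8$ | $C_1\times C_1$ | $D_6(a_2)$ | $E_7$ | $1+t+t^2$ |
| $E_8$ | $C_1\times C_1$ | $A_5+A_1$ | $E_7$, $E_6+A_1$ | $(1+t)^2$ |
| $E_8$ | $C_1\times C_1$ | $A_3+A_2+A_1$ | $E_7$, $D_5+A_2$ | $(1+t)^2$ |
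| $E_8$ | $C_2$ | $D_6$ | $E_7$ | $1+t+t^2$ |
| $E_8$ | $C_2$ | $2A_3$ | $D_7$ | $1+t+t^2$ |
| $E_8$ | $C_2$ | $2A_2+2A_1$ | $E_6+A_1$ | $1+t+t^2$ |
| $E_8$ | $C_3$ | $D_4+A_1$ | $E_7$, $D_6$ | $1+\dots+t^3$ |
| $E_8$ | $C_4$ | $4A_1$ | $E_7$, $D_6$, $D_4+A_1$ | $1+\dots+t^4$ |

We also quote from [LS12] that the centralizer is connected in the three cases of type $C_1\times C_1$ other than $D_6(a_2)$.

**3.2.** Let $C_{ex}$ be the class with label $D_6(a_2)$ in $E_8$. To finish Theorem 1.2 we must show that its two factors are interchanged.

In the usual coordinates, place $D_6$ on $e_1,\dots,e_6$ and take $u$ in the corresponding subgroup. The two subgroups $SL_2$ with roots $\pm(e_7-e_8)$ and $\pm(e_7+e_8)$ commute with that subgroup, so they map onto the two factors of $H_C$.

The element of $W$ changing the signs of $e_6$ and $e_8$ interchanges these two subgroups. It preserves every elliptic class of $W(D_6)$, hence every basic class of $D_6$ by 0.2(a). A representative of it, multiplied by a suitable element of $D_6$, therefore centralizes $u$ and interchanges the factors.

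**3.3.** By 1.8(b), it remains to prove 1.5(a) in the eleven cases of higher rank. We find the pairs $(M,\delta)$ in 1.8(a).

A Levi subgroup $M$ has at most one simple factor $X$ not of type $A$, and $\delta$ is regular in the other factors. Thus the component of $\delta$ in $X$ is basic and not distinguished, so it appears in 2.5 or 3.1. The label of $\delta$ is the label of this component with the type $A$ factors of $M$ added.

The Dynkin diagrams give the following possibilities for $M$:

- in $F_4$: $B_3$, $C_3$;
- in $E_7$: $D_4$, $D_4+A_1$, $D_5$, $D_5+A_1$, $D_6$, $E_6$;
- in $E_8$: those for $E_7$, and $D_4+A_2$, $D_5+A_2$, $D_7$, $E_6+A_1$, $E_7$.

Each of these types is a single conjugacy class of Levi subgroups. The same holds for the types occurring in the eleven labels. Hence $\delta\subset\Phi_2(C)$ exactly when the two labels have the same name.

Adding the type $A$ factors gives the fourth column of the second table in 3.1. For example, in $E_8$ the label $A_3+A_2+A_1$ arises from $M=E_7$, and from $M=D_5+A_2$ with component $A_3+A_1$ in $D_5$. The pairs not entered in that column have labels
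$$3A_1,\quad A_2+3A_1,\quad A_3+A_1,\quad A_3+2A_1,\quad D_5+A_1,\quad A_5,\quad 2A_2+A_1,$$
none of which is among the eleven.

Since $\dim S_M$ is the rank of $G$ minus the semisimple rank of $M$, formula 1.8(a) gives the fifth column. In every row this is the polynomial required by 1.5(a). Theorem 1.4 is proved. $\square$

**3.4.** In the table for $E_7$ in [L26, 1.9], the class of minimal length 25 is printed with $H_C=\{1\}$. Its label is $A_5+A_1$, so $H_C$ has rank one by 1.6. The entry should be $C_1$, as in 3.1; the theorem is unaffected.
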